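\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{maincorollary}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\Lt}{\mathfrak{t}}

\title[Fixed points of five-tori in positive curvature]{Fixed-point components of five-tori in positive curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard, Wiemeler, and Wilking showed that each fixed-point component of an effective isometric $\gT^5$-action on a closed, orientable, positively curved manifold is rationally a sphere or a complex or quaternionic projective space. We give a short proof. Four-periodicity comes from a recent argument of Nienhaus and Wulle. The new step discards all unwanted four-periodic rings at once, by comparing the values of one equivariant class at three fixed points.
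\end{abstract}
\maketitle

Positive sectional curvature alone is not known to restrict the topology of a simply connected manifold very much. The Grove symmetry program asks what can be said when the isometry group is large. For torus actions, the answers long required a rank that grows with the dimension of the manifold (see \cite{GS,Wil,Ken}). Kennard, Wiemeler, and Wilking removed this dependence with the following result \cite[Theorem A]{KWW}, which we reprove here.

\begin{main}\label{thm:t5}
Let $M$ be a connected, closed, orientable Riemannian manifold of positive sectional curvature, and let $F$ be a fixed-point component of an effective isometric action of $\gT^5$ on $M$. Then the ring $H^*(F;\Q)$ is that of a sphere, a complex projective space, or a quaternionic projective space.
\end{main}

Here a point counts as $\CP^0$. The best known consequence is a case of Hopf's conjecture on the Euler characteristic \cite[Corollary B]{KWW}.

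\begin{maincorollary}\label{cor:hopf}
A connected, closed, positively curved manifold of even dimension has positive Euler characteristic if its isometry group contains a five-torus.
\end{maincorollary}

The proof in \cite{KWW} has two halves. The first produces a submanifold containing $F$ whose rational cohomology is four-periodic. It rests on a splitting theorem for torus representations, a case analysis of codimensions, and Kennard's Four-Periodicity Theorem \cite{Ken}, which is proved with Steenrod operations. The second half disposes of three families of four-periodic rings: those of $\Sph^2\times\HP^k$, those of $\Sph^3\times\HP^k$, and a family in dimension $4k+2$ with $b_3\neq0$. It uses a vanishing lemma for $b_3$, a description of the fixed-point components in $\Sph^h\times\HP^k$, a computation of isotropy weights with their multiplicities, and a classification theorem of Grove and Searle \cite{GS}.

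Nienhaus \cite{Nie} lowered the rank to four, using a sharper Four-Periodicity Theorem and a list of representations of $\gT^4$. We do not recover that improvement. Recently, Nienhaus and Wulle \cite{NW} found a much shorter route to four-periodicity, based on the Sylvester--Gallai theorem and the first Pontryagin class. It needs only rank three and yields Corollary~\ref{cor:hopf} in that rank. Their conclusion, however, allows $\Sph^2\times\HP^k$, and they refer to \cite{KWW,Nie} for its exclusion in higher rank.

Our first half is the argument of Nienhaus and Wulle, cut down to what is needed and proved in full. What is new is the second half, a single argument of about a page that covers all three families. We enlarge a supposed counterexample $F$ twice and obtain highly connected inclusions $F\subsetneq A\subsetneq P$ of four-periodic manifolds. The generator of $H^4(F;\Q)$ then extends to an equivariant class on $P$, whose value at each fixed point is a quadratic form on the Lie algebra of the torus. We show that any two of these forms differ by a form of rank at most one, and we exhibit two whose difference has rank two.

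Comparing such values is an idea that goes back to Chang and Skjelbred \cite{CS} and to Hsiang and Su \cite{HS}. Our divisibility argument is a variant of \cite[Lemma 4.2]{KWW}, and the non-vanishing of a degree two class that we need corresponds to \cite[Lemma 4.3]{KWW}. The link between rank one differences and components of quaternionic type appears in \cite[Sections 5.1 and 5.3]{KWW}, where it serves to recognize $\HP^n$.

No result of \cite{Ken,KWW,Nie,NW} is assumed. Beyond textbook material, the proof of Theorem~\ref{thm:t5} uses only Frankel's theorem, Wilking's Connectedness Lemma, and the localization theorem. These are stated in Section~\ref{sec:prelim}. Section~\ref{sec:periodic} proves four-periodicity, and Section~\ref{sec:end} proves Theorem~\ref{thm:t5} and its corollary.

\section{Preliminaries}\label{sec:prelim}

All cohomology is rational. We call a closed manifold \emph{standard} if its cohomology ring is that of a sphere or of a complex or quaternionic projective space. Throughout, $M$ is as in Theorem~\ref{thm:t5}, and $\gT$ is a torus acting effectively and isometrically on $M$.

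We regard $R=H^*(B\gT)$ as the ring of rational polynomials on the Lie algebra $\Lt$, with the linear forms in degree two. For a non-zero linear form $\lambda\in R$, let $\gT_\lambda$ be the subtorus with Lie algebra $\ker\lambda$. A real representation of $\gT$ is the sum of its fixed subspace and of planes, each rotated according to a non-zero linear form. These forms, defined up to sign and listed with multiplicity, are its \emph{weights}. The weights of $T_pM$ at a fixed point $p$ span $\Lt^*$, because the action is effective.

A fixed-point component $W$ of a subtorus $\gK$ is closed, totally geodesic, and $\gT$-invariant. Its normal bundle has a complex structure, so $W$ is orientable and has even codimension. At a fixed point of $\gT$ in $W$, the weights normal to $W$ are those that do not vanish on the Lie algebra of $\gK$. If $\dim W\ge2$, then $b_1(W)=0$ by the Bonnet--Myers theorem. Apart from this, curvature enters the proof of Theorem~\ref{thm:t5} only through the following result (see \cite{Fra} and \cite[Theorem 2.1]{Wil}).

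\begin{theorem}[Frankel, Wilking]\label{thm:conn}
Let $A$ and $B$ be closed, connected, totally geodesic, embedded submanifolds of a closed, connected, positively curved manifold $N$. Assume that $\dim A\le\dim B$ and that $f=\dim A+\dim B-\dim N$ is non-negative. Then $A\cap B$ is non-empty, and its inclusion into $A$ is $f$-connected.
\end{theorem}

Suitable pairs of submanifolds are supplied by a classical fact. We include Kelly's proof (see \cite{Cox}).

\begin{lemma}[Sylvester--Gallai]\label{lem:SG}
If a finite subset of a real projective space does not lie on a line, then some line contains exactly two of its points.
\end{lemma}

\begin{proof}
Work in a Euclidean chart containing the set. Choose a point $v$ of the set and a line $\ell\not\ni v$ through at least two of its points so that the distance from $v$ to $\ell$ is minimal. If $\ell$ contained three of the points, then two of them, $u$ and $w$, would lie in this order on a closed ray starting at the foot of the perpendicular from $v$. But then $u$ would be closer to the line $vw$ than $v$ is to $\ell$.
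\end{proof}

We write $H^*_\gT(X)=H^*(X\times_\gT E\gT)$. An $f$-connected equivariant map induces an $f$-connected map of Borel constructions. On both $H^*$ and $H^*_\gT$, it therefore induces isomorphisms in degrees below $f$ and an injection in degree $f$.

The \emph{value} $u_p\in R$ of a class $u\in H^*_\gT(X)$ at a fixed point $p$ is its restriction to $p$. If $C$ is the fixed-point component through $p$, then $H^*_\gT(C)=H^*(C)\otimes R$, and $u_p$ is the part of $u|_C$ in $H^0(C)\otimes R$. In particular, $u_p$ depends only on $C$. If $u_p\ne0$, then $u|_C$ is not a zero divisor, as one sees from the terms of lowest degree in $H^*(C)$. Finally, we need the following (see \cite[Section 3]{AB}).

\begin{theorem}[Localization]\label{thm:loc}
Let $\gT$ act smoothly on a closed, oriented manifold $X$.
\begin{enumerate}
\item[a)] The kernel of $H^*_\gT(X)\to H^*_\gT(X^\gT)$ is a torsion $R$-module.
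\item[b)] If $u\in H^i_\gT(X)$ and $i<\dim X$, then
\[\sum_C\int_C\frac{u|_C}{e(C)}=0.\]
Here $C$ runs over the components of $X^\gT$, and $e(C)$ is the equivariant Euler class of the normal bundle, which is invertible over the fraction field of $R$.
\end{enumerate}
\end{theorem}

\section{Proof of four-periodicity}\label{sec:periodic}

In this section, $\gT$ has rank at least three, and $F$ is a fixed-point component of dimension $f$. The arguments are those of Nienhaus and Wulle \cite[Section 2]{NW}.

\begin{proposition}\label{pro:periodic}
If $F$ is not standard, then $f\ge6$, $f\equiv2$ or $3\bmod4$, and there are classes $x\in H^4(F)$ and $y\in H^2(F)$ with the following properties.
\begin{enumerate}
\item[a)] Multiplication by $x$ is an isomorphism $H^i(F)\to H^{i+4}(F)$ for $0\le i\le f-4$.
\item[b)] $H^2(F)=\Q y$ and $y^2=0$. Moreover, $y\neq0$ if and only if $f$ is even.
\end{enumerate}
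In particular, whether or not $F$ is standard, $b_2(F)\le1$, and $b_2(F)=0$ if $f$ is odd.
\end{proposition}

The proposition follows from a lemma that we will use again in Section~\ref{sec:end}.

\begin{lemma}\label{lem:up}
Assume $H^i(F)\ne0$ for some $0<i<f$. Then $f\ge4$, and there is a weight $s$ at $F$ such that the fixed-point component $A\supsetneq F$ of $\gT_s$ satisfies the following.
\begin{enumerate}
\item[a)] The inclusion $F\to A$ is $f$-connected, and $H^j_\gT(A)\to H^j_\gT(F)$ is an isomorphism for all $j\le f$. For $z\in H^j(F)$, we denote the preimage of $z\otimes1$ by $\hat z$.
\item[b)] There is a component $C\neq F$ of $A^\gT$ such that $\hat z|_C\ne0$ whenever $z\neq0$.
\item[c)] For each $p\in A^\gT\setminus F$, some $x\in H^*(F)$ of degree two or four has $\hat x_p\neq0$.
\end{enumerate}
\end{lemma}

By a), the map $z\mapsto\hat z$ respects products of total degree at most $f$.

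\begin{proof}[Proof of Proposition~\ref{pro:periodic}]
Since $F$ is neither a point nor a rational sphere, the lemma applies. Fix $p\in C$, and choose $x$ as in c) with degree $d\in\{2,4\}$ as small as possible. Suppose $xz=0$, where $\deg z\le f-d$. Then $\hat x\hat z=0$. As $\hat x|_C$ is not a zero divisor, we get $\hat z|_C=0$ and hence $z=0$. Thus multiplication by $x$ is injective on $H^i(F)$ for $0\le i\le f-d$. It is then bijective, because Poincar\'e duality gives $b_{i+d}=b_{f-i-d}\le b_{f-i}=b_i$.

If $d=2$, then $b_1=0$ implies that $F$ is a rational complex projective space. So $d=4$ and $H^4(F)=\Q x$. The map $z\mapsto \hat z_p$ is zero on $H^2(F)$ and injective on $H^4(F)$, so all products of two classes of degree two vanish.

For $0\le i\le f$, the number $b_i=b_{f-i}$ depends only on $i$ modulo four. Since $b_1\ne b_f$, we have $f\not\equiv1$. If $f\equiv0$, then $b_3=b_1=0$, and $b_2=0$ because $H^2(F)$ pairs trivially with $H^{f-2}(F)=x^{f/4-1}H^2(F)$. In this case $F$ would be a rational quaternionic projective space. Hence either $f\equiv2$ and $b_2=b_0=1$, or $f\equiv3$ and $b_2=b_1=0$. In both cases, $f\ge 4$ implies $f\ge6$.
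\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
We have $f\ge2$, so $b_1(F)=b_{f-1}(F)=0$, and therefore $f\ge4$. Fix $o\in F$, and apply Lemma~\ref{lem:SG} to the weights at $o$, viewed as points in the projective space of $\Lt^*$. We obtain independent weights $s$ and $t$ such that every weight in their span is a multiple of $s$ or of $t$. Let $A$, $B$, and $N$ be the fixed-point components through $o$ of $\gT_s$, of $\gT_t$, and of the identity component of $\gT_s\cap\gT_t$, respectively. Then $A,B\subseteq N$, and
\[\dim A=f+a,\qquad \dim B=f+b,\qquad \dim N=f+a+b\]
with $a,b>0$. After exchanging $s$ and $t$ if necessary, we have $a\le b$.

\emph{a).} By Theorem~\ref{thm:conn}, the inclusion $A\cap B\to A$ is $f$-connected. In particular, $A\cap B$ is connected. It is fixed by $\gT_s\gT_t=\gT$, so $A\cap B=F$. It remains to check surjectivity in degree $f$, and by $R$-linearity it suffices to lift a generator $\mu$ of $H^f(F)$. By the assumption and Poincar\'e duality, $\mu$ is a product of two classes of lower degree, and these lift.

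\emph{b).} Apply Theorem~\ref{thm:loc} b) to $\hat\mu\in H^f_\gT(A)$. Since $\mu$ has top degree, the term belonging to $F$ is $\bigl(\int_F\mu\bigr)/e(F)_o\neq0$. Hence $\hat\mu|_C\neq0$ for some other component $C$. Every non-zero homogeneous $z$ divides $\mu$, so $\hat z|_C\ne0$ as well.

\emph{c).} Suppose the claim fails at $p$. By a), $H^4_\gT(A)$ is spanned by elements of $R$ and by $R$-multiples of classes $\hat x$ with $\deg x\in\{2,4\}$. Hence every class in $H^4_\gT(A)$ has the same value at $p$ as at $o$. Apply this to the equivariant first Pontryagin class of the normal bundle $\nu$ of $A$ in $N$. Its value at a fixed point is the sum of the squares of the weights of the fiber, and the weights of $\nu_o$ are multiples of $t$. So the weights $\lambda_i$ of $\nu_p$ satisfy
\[\textstyle\sum_i\lambda_i^2\in\Q\, t^2.\]
Each $\lambda_i$ therefore vanishes on $\ker t$, which means that $\gT_t$ acts trivially on $\nu_p$. The fixed-point component $B'\subseteq N$ of $\gT_t$ through $p$ thus has dimension at least $b$, and
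\[\dim B+\dim B'\ge f+2b\ge\dim N.\]
By Theorem~\ref{thm:conn}, the components $B$ and $B'$ meet, so they coincide. This gives $p\in A\cap B=F$, a contradiction.
\end{proof}

\section{Torus actions on non-standard components}\label{sec:end}

Now let $\gT=\gT^5$, and suppose that some fixed-point component $F^f$ is not standard. Choose $x$ and $y$ as in Proposition~\ref{pro:periodic}. Lemma~\ref{lem:up} provides a fixed-point component $A$ of a four-torus $\gT_s$. Since $f\ge6$, we have $H^4(A)\cong H^4(F)\ne0$, so the lemma applies once more, this time to $\gT_s$ and $A$. We arrive at $f$-connected, $\gT$-equivariant inclusions
\[F\subsetneq A\subsetneq P,\]
where $P$ is a fixed-point component of a three-torus $\gL\subseteq\gT_s$.

The three manifolds have the same cohomology ring up to degree four, and their dimensions have the same parity. So $A$ and $P$ either have odd dimension and $b_4\neq0$, or carry a non-zero class of degree two with square zero. As their dimensions exceed six, they are not standard. They therefore satisfy the conclusion of Proposition~\ref{pro:periodic} as well.

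Let $\alpha\in H^4_\gT(P)$ and $\beta\in H^2_\gT(P)$ be the classes that restrict to $x\otimes1$ and $y\otimes1$ on $F$. Then $\beta^2=0$, so $\beta$ has value zero at every fixed point. If $f$ is odd, then $\beta=0$.

The map $H^*_\gT(P)\to H^*(P)$ is surjective up to degree four, since this holds for $F$. By periodicity, $H^*(P)$ is generated in these degrees, so the Leray--Hirsch theorem applies. It shows that the even degree part $H^{\mathrm{ev}}_\gT(P)$ is a free $R$-module with basis
\begin{equation}\label{eq:basis}
1,\alpha,\ldots,\alpha^n,\quad\text{together with}\quad\beta,\beta\alpha,\ldots,\beta\alpha^n\quad\text{if $f$ is even,}
\end{equation}
where $n=\lfloor\frac14\dim P\rfloor$. The same holds for $A$ with a smaller $n$, because $\dim P-\dim A$ is a positive multiple of four.

The values of $\alpha$ are quadratic forms on $\Lt$. The next lemma describes their differences.

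\begin{lemma}\label{lem:values}
Let $p,q\in P^\gT$, and let $W\subseteq P$ be the fixed-point component through $p$ of a subtorus $\gK\supseteq\gL$.
\begin{enumerate}
\item[a)] If $q\notin W$, then $\alpha_p-\alpha_q$ divides the product of the weights of $T_pP/T_pW$.
\item[b)] If $q\in W$ and $\gK=\gT_\lambda$, then $\alpha_p-\alpha_q\in\Q\lambda^2$.
\end{enumerate}
Consequently, $\alpha_p-\alpha_q$ is always a multiple of the square of a linear form.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:t5} using Lemma~\ref{lem:values}}]
We choose three fixed points. The first is any $o\in F$, so that $\alpha_o=0$.

Since $\beta$ has value zero everywhere, parts b) and c) of Lemma~\ref{lem:up} give a fixed point $p\in A$ with $\alpha_p\neq0$. By Lemma~\ref{lem:values} b), we have $\alpha_p=cs^2$ with $c\neq0$.

The restriction $H^{\mathrm{ev}}_\gT(P)\to H^{\mathrm{ev}}_\gT(A)$ maps a free module to one of smaller rank, so its kernel is not a torsion module. By Theorem~\ref{thm:loc} a), there is a fixed point $q\in P\setminus A$. Lemma~\ref{lem:values}, applied to $o$ and $q$ with $W=A$, shows that $\alpha_q=c't^2$ for some linear form $t$, and that $\alpha_q$ divides a product of weights normal to $A$. None of these weights is a multiple of $s$. Hence $c'\neq0$, and $s$ and $t$ are linearly independent.

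It follows that $\alpha_p-\alpha_q=cs^2-c't^2$ has rank two. This contradicts the last statement of Lemma~\ref{lem:values}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Let $\iota_*\colon H^*_\gT(W)\to H^*_\gT(P)$ be the push-forward, and let $\tau=\iota_*(1)$ be the equivariant Thom class of $W$. Up to sign, $\tau_p$ is the product of the weights of $T_pP/T_pW$, so $\tau_p\neq0$. At fixed points outside $W$, the value of $\tau$ is zero. By \eqref{eq:basis}, we can write
\[\tau=g(\alpha)+\beta\, h(\alpha)\]
with polynomials $g$ and $h$ over $R$ of degree at most $n$. Then $\tau_p=g(\alpha_p)$ and $\tau_q=g(\alpha_q)$. In particular, $g\neq0$.

\emph{a).} If $q\notin W$, then $\tau_p=g(\alpha_p)-g(\alpha_q)$, which is divisible by $\alpha_p-\alpha_q$.

\emph{b).} We first claim that
\begin{equation}\label{eq:two}
H^2_\gT(W)=H^2(B\gT)+\Q\,\beta|_W.
\end{equation}
By the Serre spectral sequence, $H^2_\gT(W)/H^2(B\gT)$ injects into $H^2(W)$. If $f$ is odd, then so is $\dim W$, and $b_2(W)=0$ by Proposition~\ref{pro:periodic} applied to $\gT_\lambda$. If $f$ is even, then the proposition gives $b_2(W)\le1$, and \eqref{eq:basis} gives
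\[\iota_*(\beta|_W)=\beta\tau=\beta\, g(\alpha)\neq0.\]
So $\beta|_W$ is non-zero. Having value zero at $p$, it does not lie in $H^2(B\gT)$. This proves \eqref{eq:two}, which implies that every class in $H^2_\gT(W)$ has the same value at $p$ as at $q$.

Now write $\gT=\gS^1\times\gT_\lambda$. The second factor acts trivially on $W$, so
\[H^*_\gT(W)=H^*_{\gS^1}(W)\otimes H^*(B\gT_\lambda).\]
Hence $\alpha|_W$ is the sum of a class in $H^4_{\gS^1}(W)$ and of products of classes of degree two. The former has its values in $H^4(B\gS^1)=\Q\lambda^2$, and the latter do not contribute to $\alpha_p-\alpha_q$. This proves b).

For the last statement, we may assume $\alpha_p\neq\alpha_q$, so that $p$ and $q$ lie in different components of $P^\gT$. By a) with $\gK=\gT$ and unique factorization in $R$, some weight $\lambda$ of $T_pP$ divides $\alpha_p-\alpha_q$. Since $\gL$ acts trivially on $P$, we can now take $\gK=\gT_\lambda$. No weight of $T_pP/T_pW$ is then a multiple of $\lambda$, so a) forces $q\in W$, and b) applies.
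\end{proof}

\subsection{The Euler characteristic}
We deduce Corollary~\ref{cor:hopf} as in \cite{KWW}. If the manifold $M$ is not orientable, we lift the action to the orientation cover, whose Euler characteristic is twice as large. So we may assume that Theorem~\ref{thm:t5} applies. The fixed-point set of $\gT^5$ is the zero set of a Killing field. It is therefore non-empty by Berger's theorem \cite{Ber}, which says that Killing fields on closed, even-dimensional, positively curved manifolds have zeros. Its Euler characteristic equals $\chi(M)$ (see \cite{Kob}). Each of its components is standard and of even dimension, and hence contributes a positive amount.

\begin{thebibliography}{KWW}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Ber]{Ber} M.~Berger, \emph{Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{263} (1966), A76--A78.

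\bibitem[CS]{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. (2) \textbf{100} (1974), 307--321.

\bibitem[Cox]{Cox} H.~S.~M. Coxeter, \emph{A problem of collinear points}, Amer. Math. Monthly \textbf{55} (1948), 26--28.

\bibitem[Fra]{Fra} T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem[GS]{GS} K.~Grove and C.~Searle, \emph{Positively curved manifolds with maximal symmetry rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142.

\bibitem[HS]{HS} W.-Y. Hsiang and J.~C. Su, \emph{On the geometric weight system of topological actions on cohomology quaternionic projective spaces}, Invent. Math. \textbf{28} (1975), 107--127.

\bibitem[Ken]{Ken} L.~Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. \textbf{17} (2013), 563--593.

\bibitem[KWW]{KWW} L.~Kennard, M.~Wiemeler, and B.~Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

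\bibitem[Kob]{Kob} S.~Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J. \textbf{13} (1958), 63--68.

\bibitem[Nie]{Nie} J.~Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem[NW]{NW} J.~Nienhaus and D.~Wulle, \emph{The Hopf conjecture with $T^3$-symmetry}, arXiv:2610.22173.

\bibitem[Wil]{Wil} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}

\end{document}
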